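# Exact reference ellipsoid for relativistic geodesy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the reference ellipsoid of geodesy and its normal gravity field as an exact, asymptotically flat solution of the vacuum Einstein equations. The ellipsoid is specified by measurable quantities only: its intrinsic geometry, the common rate of clocks resting on it, its angular velocity, and its Sagnac effect. We prove existence for every eccentricity and every surface redshift when the rotation is slow, and also in an explicit parameter range that contains the Earth. In weak fields the solution is locally unique and its post-Newtonian series converges. The first post-Newtonian term is found in closed form for arbitrary eccentricity. It yields gauge-invariant theorems of Somigliana, Pizzetti and Clairaut that require no model of the interior.

## I. Introduction

Heights and gravity anomalies are referred to a rotating ellipsoid that is a level surface of its own field. Optical clocks now resolve potential differences at the level where Newtonian theory stops being adequate, so this standard needs a relativistic definition.

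Kopeikin, Han and Mazurova [1] built such a standard from a homogeneous fluid in the first post-Newtonian (PN) approximation, and derived the corresponding theorems of Pizzetti and Clairaut. Kopeikin, Vlasov and Han [2] allowed a PN inhomogeneity of the density and obtained the exterior field and a Somigliana formula. These models stop at the first PN order, and their shape is described in gauge-dependent coordinates. They also obey the Maclaurin relation, which for the Earth's mass, size and rotation gives a flattening near 1/230 instead of 1/298. Petroff [3] continued the homogeneous model to arbitrary order without proving convergence. The existence of an exact reference level configuration was stated as an open problem in [4], where it had to be assumed.

Exact level surfaces of a *given* spacetime were studied by Philipp et al. [5,6], following Bjerhammar's definition of the geoid by clocks [7]. From [6] we take the idea of describing such a surface by its intrinsic geometry. The geodetic role of the gravitomagnetic potential is discussed in [8].

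On the mathematical side, the stationary Dirichlet problem outside a fixed coordinate ball has been solved for restricted data [9,10]. In our problem the coordinate position of the boundary is unknown. A similar free boundary in Weyl coordinates was treated numerically in [11] for Bartnik's extension problem, which prescribes the mean curvature instead of the redshift. Perturbative and degree-theoretic results on that problem include [12–14].

We follow Pizzetti and Somigliana in prescribing the level surface and solving only for the exterior field [15]. In this sense we answer the existence question of [4]. We do not construct a fluid interior.

Sections II and III give the metric and define the ellipsoid. Section IV reduces the problem to a fixed-point equation. Section V proves existence, local uniqueness and convergence. Sections VI and VII derive the normal gravity and the three classical theorems, and Section VIII applies them to the Earth. The appendices contain auxiliary calculations.

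Our notation is as follows:

- $a$ and $b$ are the semiaxes, $\eta=b/a$, and $e^2=1-\eta^2$;
- $\theta$ is the reduced colatitude, $x=\cos\theta$, $y=\sin^2\theta$, and a prime means $d/d\theta$;
- $r^2=\rho^2+z^2$, and $\nabla$ is the Euclidean gradient;
- $\Delta_n=\partial_\rho^2+(n-2)\rho^{-1}\partial_\rho+\partial_z^2$ is the axisymmetric Laplacian of $\mathbb R^n$;
- $P_n=P_n(x)$ are the Legendre polynomials;
- $G=c=1$ unless these constants are shown.

## II. Exact metric

We write the exterior metric in the Weyl–Papapetrou form [16],
$$ds^2=-e^{2\psi}d\tau^2+e^{-2\psi}\left[\rho^2(d\varphi-w\,d\tau)^2+e^{2k}(d\rho^2+dz^2)\right],\tag{1}$$
where $\psi,w,k$ depend on $\rho,z$ and are even in $z$. The vacuum equations are
$$\Delta_3\psi=\tfrac12\rho^2e^{-4\psi}|\nabla w|^2,\qquad \Delta_5w=4\nabla\psi\cdot\nabla w,\tag{2}$$
$$k_\rho+ik_z=\rho(\psi_\rho+i\psi_z)^2-\tfrac14\rho^3e^{-4\psi}(w_\rho+iw_z)^2.\tag{3}$$
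Equations (2) make (3) integrable. At infinity we require $\psi\to U$, a constant, and $w,k\to0$. Then (3) gives $k=0$ on the axis, so the axis is regular.

The time $\tau$ will be proper time on the reference surface, the analogue of Terrestrial Time. With $N=e^{-U}$, the coordinates $\tau/N$, $N\rho$, $Nz$ are asymptotically Minkowskian. The total mass $M$ and angular momentum $S$ are therefore read from
$$\psi=U-\frac{M}{Nr}+o(r^{-1}),\qquad w=\frac{2S}{N^4r^3}+o(r^{-3}).\tag{4}$$
The coordinates $\rho,z$ have no residual gauge freedom. Indeed, $-\rho^2$ is the Gram determinant of the Killing vectors $\partial_\tau,\partial_\varphi$, and $z$ is the harmonic conjugate of $\rho$ that vanishes on the equatorial plane.

## III. Exact reference ellipsoid

Take a Euclidean surface of revolution with meridian $(\varrho,Z_0)$, where
$$\varrho=a\sin\theta,\qquad Z_0'=-p_0\sin\theta,\qquad Z_0(\pi/2)=0,$$
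and $p_0$ is any smooth, positive, even function of $x$. The ellipsoid has $p_0=b$. The meridian has line element $D\,d\theta$, with $D^2=a^2x^2+p_0^2y$.

Let $\tilde\varphi=\varphi-\omega\tau$ be the corotating longitude. We call the boundary of the spacetime (1) an *exact level surface* with data $(U,\omega,\Omega)$ if its world tube has the induced metric
$$-(d\tau-\Omega\varrho^2d\tilde\varphi)^2+D^2d\theta^2+\varrho^2d\tilde\varphi^2 .\tag{5}$$
Here $\Omega(\theta)$ is a prescribed, equatorially symmetric function. Equation (5) has three operational consequences:

1. All corotating clocks run at the same rate, $N$ times the rate at infinity.
2. Distances measured by corotating observers are exactly those of the Euclidean surface.
3. The Sagnac delay around a loop is $2\oint\Omega\varrho^2d\tilde\varphi$.

The *exact reference ellipsoid* is the case $p_0=b$, $\Omega=\text{const}$. Its Sagnac delay is $4\Omega$ times the projected area of the loop, as in the classical law. It has five parameters, $a,b,U,\omega,\Omega$, and the difference $\omega-\Omega$ records the dragging of inertial frames.

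Let the boundary be the curve $\rho(\theta)$, $z=Z(\theta)$, and put $v=\Omega\varrho$, $\Gamma=(1-v^2)^{-1/2}$. We compare (1) with (5). The determinant of the $(\tau,\tilde\varphi)$ block and the $\tilde\varphi\tilde\varphi$ and $\tau\tilde\varphi$ components give
$$\rho=a\sin\theta,\qquad \psi=\ln\Gamma,\qquad w=\omega-\Omega\Gamma^2 .\tag{6}$$
The $\theta\theta$ component gives
$$Z'^2=D^2\Gamma^2e^{-2k}-a^2x^2.\tag{7}$$

The normal gravity $\gamma$ is the proper outward derivative of $F$, where $e^{2F}=e^{2\psi}-\rho^2e^{-2\psi}(\omega-w)^2$. Let $\mathbf n=(-Z',ax)$ and $\partial_{\mathbf n}=\mathbf n\cdot\nabla$. By (7) this normal vector has proper length $D$. Hence $\gamma D=\partial_{\mathbf n}F$, and (6) yields
$$\gamma D=\Gamma^2\left[(1+v^2)\partial_{\mathbf n}\psi+\Omega^2\rho Z'\right]+\Omega\rho^2\partial_{\mathbf n}w.\tag{8}$$

## IV. Equation of the level surface

In this section and the next we set $a=1$ and $\alpha=1/2$.

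### A. Potentials outside a trial surface

Let $\mathcal Z$ be the space of $Z\in C^{1,\alpha}[0,\pi]$ with $Z(\pi-\theta)=-Z(\theta)$ and $Z'(0)=0$. Let $\mathcal O$ be the open subset on which $Z>0$ for $\theta<\pi/2$ and $Z'(\pi/2)<0$. For $Z\in\mathcal O$, rotating the curve $(\sin\theta,Z)$ gives a closed embedded $C^{1,\alpha}$ surface in $\mathbb R^n$, $n=3,5$. We measure $\Omega$ in the $C^{1,\alpha}$ norm of the sphere.

Let $X_n$ be the weighted $C^{1,\alpha}$ space of symmetric functions outside this surface for which $u$, $\nabla u$ and the local Hölder seminorm of $\nabla u$ are $O(r^{2-n})$, $O(r^{1-n})$ and $O(r^{1-n-\alpha})$. Consider
$$\Delta_nu=f+\operatorname{div}\mathbf g\tag{9}$$
with $C^{1,\alpha}$ Dirichlet data, $r^{n+1/2}f$ bounded, and $\mathbf g\in C^\alpha$ supported in a fixed ball. This problem has a unique solution in $X_n$, bounded linearly by the data. That follows from the Schauder theory [17, Theorems 8.32–8.34] and the maximum principle with the barrier $r^{2-n}(C-r^{-1/2})$.

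For $\omega=\Omega=0$ and any $Z_*\in\mathcal O$, equations (2) and (6) have the static solution
$$\psi=U(1-u),\qquad w=0,\tag{10}$$
where $u$ is harmonic in $\mathbb R^3$, equals 1 on the surface and vanishes at infinity.

For $Z$ near $Z_*$, pull (2) back by the map $z\mapsto z+\zeta$. Here $\zeta$ is a compactly supported $C^{1,\alpha}$ extension of $Z-Z_*$, chosen linearly and respecting the symmetries. Each equation then has the form (9), with $f=O(r^{-6})$. The terms $f$ and $\mathbf g$ and the boundary values are analytic in $(Z,U,\omega,\Omega)$ and in $(\psi-U,w)\in X_3\times X_5$.

At (10) the linearization in the potentials is diagonal, with entries $\Delta_3$ and $\Delta_5-4\nabla\psi\cdot\nabla$. The first-order term is a compact perturbation, because it is Hölder continuous and decays faster than $r^{-11/2}$. The maximum principle excludes a kernel, so the linearization is invertible.

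The analytic implicit function theorem now gives a locally unique solution of (2) and (6), analytic in $(Z,U,\omega,\Omega)$ near every point $(Z_*,U,0,0)$. By uniqueness these local solutions agree near the static ones. They are smooth outside the surface by elliptic regularity.

### B. Fixed-point form of the boundary condition

It remains to satisfy (7). Define
$$(TZ)(\theta)=\int_\theta^{\pi/2}p\sin\theta\,d\theta,\qquad p^2=p_0^2+D^2\,\frac{\Gamma^2e^{-2k}-1}{y},\tag{11}$$
where $k$ is computed from (3) outside the trial surface $Z$. If $p>0$, equation (7) for $Z\in\mathcal O$ is equivalent to $Z=TZ$.

The division by $y$ causes no loss of regularity at the poles. By (3), on the boundary $k'=\chi\sin\theta$, where $\chi\in C^\alpha$ depends analytically on the data. For $\theta\le\pi/2$,
$$\frac ky=\frac{\theta^2}{y}\int_0^1\chi(t\theta)\,\frac{\sin t\theta}{\theta}\,dt,$$
and this is a bounded linear operation on $C^\alpha$.

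In the static case $\psi$ is constant on the boundary, and (3) becomes
$$k'=-U^2|\nabla u|^2\sin\theta\cos\theta .\tag{12}$$
Hence $k\le0$ and $p\ge p_0$. It follows that $T$ is defined and analytic near all static data.

Finally,
$$(TZ)''=-\frac{(D^2\Gamma^2e^{-2k}-x^2)'}{2p\sin\theta},\tag{13}$$
and the numerator is $O(\sin\theta)$. Thus $T$ is locally bounded with values in $C^{1,1}$, which embeds compactly in $C^{1,\alpha}$.

## V. Relativistic theorem of Stokes and Poincaré

### A. Weak fields

At $U=\omega=\Omega=0$ the potentials vanish for every $Z$, so $T$ is the constant map $Z_0$. The derivative of $Z-TZ$ is then the identity, and the analytic implicit function theorem gives a unique nearby fixed point.

To obtain the PN series, restore units and keep the surface, $U$, $\Omega$ and $c^2(\omega-\Omega)$ fixed. The dimensionless data $U/c^2$, $\omega a/c$, $\Omega a/c$ are polynomials in $1/c$. The equations are invariant under reversing the signs of $\omega,\Omega,w$ together, so uniqueness eliminates odd powers of $1/c$ from the physical quantities. We have proved:

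**Theorem 1.** *For each surface of Section III and all sufficiently small $(U,\omega,\Omega)$ there is an exact level surface with these data. It is unique among solutions near the flat one in $\mathcal Z\times X_3\times X_5$, and it depends analytically on the data. The PN expansions of $Z$, $\gamma$, $M$, $S$ and of the pulled-back potentials are power series in $c^{-2}$ with a positive radius of convergence.*

### B. Arbitrary redshift

Fix any $U_1>0$. Let $\mathcal C$ be the set of all static fixed points in $\mathcal O$ with $0\le U\le U_1$. We first show that $\mathcal C$ is compact.

*Bound on $k$.* Let $Z\in\mathcal C$. Since $p\ge p_0$, the body bounded by $Z$ contains the body bounded by $Z_0$, and the two touch along the equator. Let $u_0$ be the function $u$ of the smaller body. The maximum principle gives $u_0\le u\le1$, so
$$|u_\rho(1,0)|\le g_0\equiv|\partial_\rho u_0(1,0)|.$$

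The harmonic function $u_z$ is nonpositive on the upper half of the surface, and it vanishes on the equatorial plane and at infinity. Hence $u_z\le0$ for $z>0$. On that plane we therefore have $(\rho u_\rho)_\rho=-\rho u_{zz}\ge0$. Since $\rho u_\rho\to0$ at infinity, it follows that $0\le-\rho u_\rho\le g_0$ there.

Integrating (3) along the plane gives
$$-k(1,0)=U^2\int_1^\infty\rho u_\rho^2\,d\rho\le U^2g_0\int_1^\infty(-u_\rho)\,d\rho=g_0U^2.$$
By (12), the boundary value of $k$ is smallest at the equator. Therefore
$$-g_0U^2\le k\le0,\qquad p_0\sin\theta\le-Z'\le De^{g_0U^2}.\tag{14}$$

*Bound on the curvature.* By (14) the surfaces in $\mathcal C$ are uniformly Lipschitz. Their polar caps are graphs of bounded slope over the equatorial plane, and their equatorial belts are such graphs over a cylinder.

Kelvin inversion about the origin turns $1-u$ into a multiple of the Green function of a bounded Lipschitz domain. By Dahlberg's theorem [18], the normal derivative of such a Green function lies in $L^{2+\delta}$ of the boundary. Both $\delta>0$ and the norm are controlled by the Lipschitz character and the position of the pole. Thus $|\nabla u|$ is uniformly bounded in $L^{2+\delta}$.

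Apply (12) and Hölder's inequality to the belt between two parallels:
$$|k(\theta_1)-k(\theta_2)|\le\frac{U^2}{2\pi}\int_{\rm belt}|\nabla u|^2dA\le C|\theta_1-\theta_2|^{\delta/(2+\delta)}.$$
By (7), $Z'$ is uniformly Hölder continuous with half this exponent, and it vanishes at the poles. The Schauder estimate [17, Theorem 8.33] now bounds $|\nabla u|$ pointwise. Equations (12) and (13) then bound $Z''$.

So $\mathcal C$ is precompact in $\mathcal Z$. Its limit points lie in $\mathcal O$ by (14), and they are fixed points by continuity. Hence $\mathcal C$ is compact.

*Degree.* Choose a small bounded neighborhood $\mathcal V$ of $\mathcal C$. By Section IV, $T$ is continuous and has precompact image for $Z\in\overline{\mathcal V}$, $0\le U\le U_1$ and small $\omega,\Omega$.

For sufficiently small $\omega,\Omega$ there is no fixed point on $\partial\mathcal V$. Otherwise a sequence of such points would have a subsequence converging to a static fixed point outside $\mathcal C$. The Leray–Schauder degree of $I-T$ on $\mathcal V$ is therefore independent of the data. It equals 1 at zero data, where $T\equiv Z_0$. This proves:

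**Theorem 2.** *For each surface of Section III and each $U_1>0$ there is an $\varepsilon>0$ such that an exact level surface exists for all $0\le U\le U_1$ and $|\omega|+\|\Omega\|<\varepsilon$. In particular, exact reference ellipsoids exist with every eccentricity and every surface redshift.*

### C. The Earth

We now give an explicit range. Consider an ellipsoid with constant $\Omega$ and
$$0.995\le \frac ba\le1,\qquad 0\le\frac U{c^2},\ \ \frac{\Omega^2a^2}{c^2},\ \ \frac{|\omega-\Omega|a}{c}\ \le\ \epsilon\equiv10^{-9}.\tag{15}$$
Let $\mathcal K\subset\mathcal Z$ be the compact convex set of $C^{1,1}$ functions with $|Z''+\cos\theta|\le0.01$. Appendix B shows that for $Z\in\mathcal K$ the decaying solution of $\Delta_nu=f$ with zero boundary values satisfies
$$\|u\|_n\equiv\sup r^{n-1}|\nabla u|\le100\sup r^{n+1}|f|.\tag{16}$$

The boundary values (6) of $\psi-U$ and $w$ are functions of $\rho$. For $\rho\le1.52$ their size, gradient and Laplacian are at most $1.2\epsilon$, $1.6\epsilon$ and $2.1\epsilon$. Multiply them by a radial cutoff that falls from 1 at $r=1.02$ to 0 at $r=1.52$, with first and second derivatives bounded by 4 and 16. The resulting extensions $g$ obey $r^{n+1}|\Delta_ng|\le660\epsilon$ and $\|g\|_n\le35\epsilon$. By (16) the harmonic extensions have norm below $7\times10^{-5}$.

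Put $m=10^{-4}$ and iterate (2) in the ball $\|\psi-U\|_3,\|w\|_5\le m$. By (16) the nonlinear terms contribute at most $400m^2$, with Lipschitz constant at most $800m$. The iteration is thus a contraction of this ball, and it defines the potentials for every $Z\in\mathcal K$.

Equation (3) gives $|k'|\le2m^2\sin\theta$. The function $H=D^2(\Gamma^2e^{-2k}-1)$ then satisfies $|H'|\le10^{-7}\sin\theta$ and $|H|\le10^{-7}y$. By (11) and (13),
$$|(TZ)''+b\cos\theta|\le2\times10^{-7},$$
so $T$ maps $\mathcal K$ into itself.

The map $T$ is also continuous. If $Z_j\to Z$ in $\mathcal K$, the potentials are uniformly bounded in $C^{1,\alpha}$, and each of their limits is the unique solution for $Z$ in the ball. Hence $TZ_j\to TZ$. Schauder's fixed-point theorem gives:

**Theorem 3.** *An exact reference ellipsoid exists for all parameters satisfying (15).*

## VI. Post-Newtonian normal gravity

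We now compute the first correction in the convergent series of Theorem 1, for an ellipsoid of any eccentricity. Restore $G$ and $c$, and put
$$\mu=\frac{GM}{Na},\qquad h=\Omega^2a^2,\qquad\beta=\frac h{c^2},\qquad s=\frac{GS\Omega}{c^2a},\qquad N=e^{-U/c^2}.$$
All equations in this section hold up to $O(c^{-4})$. The elementary functions $\lambda_n(\eta)$, $\Lambda_n(\eta)$ and $\dot\lambda_n=d\lambda_n/d\eta$ are given in Appendix A.

Write $\psi=(U-V)/c^2$. Since $w=O(c^{-2})$, equations (2) and (3) reduce to $\Delta_3V=0$, $\Delta_5w=0$ and $k=0$. Equation (11) becomes $p^2=b^2+\beta D^2$, with $D^2=b^2+a^2e^2x^2$. Integration gives
$$Z=b\left(1+\tfrac13\beta\right)x+\zeta,\qquad \zeta=\frac{\beta xD^2}{6b}.\tag{17}$$

### A. Scalar potential

Let $\Phi=V+\frac12\Omega^2\rho^2$ and $J=-\partial_{\mathbf n}\Phi$. By (6), $\Phi=U-\beta hy^2/4$ on the boundary. For $\beta=0$ this is the classical problem, whose solution gives
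$$J_N=\mu-h\eta y+\tfrac13h\lambda_2P_2=A+Bx^2,\tag{18}$$
$$A=\mu-h\eta-\tfrac16h\lambda_2,\qquad B=h\left(\eta+\tfrac12\lambda_2\right).$$

The first term of (17) replaces $\eta$ by $\eta(1+\beta/3)$ in (18). The second is a vertical displacement of the boundary. On the unperturbed surface $\nabla\Phi=-J_N\mathbf n/D^2$, so the harmonic correction to $\Phi$ has boundary values
$$\delta\Phi=-\tfrac14\beta hy^2-\zeta\Phi_z=\beta\left(\frac{x^2J_N}{6\eta}-\frac{hy^2}4\right).\tag{19}$$
The splitting (17) was chosen so that $D^2$ cancels here, leaving a polynomial.

The displacement changes $\mathbf n$ by $(-\zeta',0)$. Using $\Delta_3\Phi=2\Omega^2$ and the identity $\partial_{\mathbf n}\Phi_z=ax\,\Delta_3\Phi-(\rho\Phi_\rho)'/\rho$, we find that $J$ changes by
$$-\partial_{\mathbf n}\delta\Phi+(\zeta\rho\Phi_\rho)'/\rho-2\Omega^2ax\zeta .$$
The monopole of $\delta\Phi$ only changes the mass and is already included in $\mu$. Define $L$ by $LP_0=0$ and $LP_n=\lambda_nP_n$ for $n=2,4$. Then
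$$J=J_N+L\,\delta\Phi+\beta\left[\frac{h\eta}9\dot\lambda_2P_2-\frac{h\eta}3y+\frac16\frac{d(xyJ_N)}{dx}-\frac{hx^2(\eta^2+e^2x^2)}{3\eta}\right].\tag{20}$$
The monopole part of the boundary condition relates the redshift to the mass:
$$U=\frac\mu{\lambda_0}+\frac h3-\beta\left[\frac{\eta\dot\lambda_0\mu}{3\lambda_0^2}+\frac A{18\eta}+\frac B{30\eta}-\frac{2h}{15}\right].\tag{21}$$

### B. Gravitomagnetic potential

By (6), on the boundary
$$w=\left(\omega-\Omega-\tfrac45\Omega\beta\right)+\tfrac15\Omega\beta(5x^2-1).$$
The two terms are the harmonics of $\Delta_5$ with indices 1 and 3. The flux $\int\rho^3\partial_{\mathbf n}w\,d\theta$ is conserved, and only the first term contributes to it. Comparison with (4) gives
$$\omega-\Omega=\frac{6GS}{c^2a^3\Lambda_1}+\frac45\Omega\beta,\tag{22}$$
$$\Omega\rho^2\partial_{\mathbf n}w=-6sy-\tfrac15\beta h\Lambda_3\,y(5x^2-1).\tag{23}$$
Equations (21) and (22) show that, in weak fields, $M$ and $S$ can replace $U$ and $\omega$ as independent parameters.

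## VII. Theorems of Somigliana, Pizzetti and Clairaut

To the present order, (8) reads
$$\gamma D=J+2\beta yJ_N+\beta h\eta y^2+\Omega\rho^2\partial_{\mathbf n}w .$$
Insert (19), (20) and (23), and use $x^2=\frac13+\frac23P_2$ and $x^4=\frac15+\frac47P_2+\frac8{35}P_4$. The result is $\gamma D=j_0+j_2P_2+j_4P_4$, where
$$j_0=\mu-\frac23h\eta-4s+\beta\left[\frac{4A}3+\frac{4B}{15}+h\left(\frac\eta5-\frac{e^2}{15\eta}\right)\right],\tag{24}$$
$$\begin{aligned}j_2=\frac23B+4s+\beta\Bigg[&A\left(\frac{\lambda_2}{9\eta}-\frac53\right)+\frac B{21}\left(\frac{2\lambda_2}\eta+1\right)\\&+h\left(\frac{\eta\dot\lambda_2}9+\frac{4\lambda_2}{21}-\frac{4e^2}{21\eta}-\frac{16\eta}{21}-\frac{8\Lambda_3}{35}\right)\Bigg],\end{aligned}\tag{25}$$
$$j_4=\frac\beta{105}\left[4B\left(\frac{\lambda_4}\eta-17\right)+h\left(24\eta+24\Lambda_3-6\lambda_4-\frac{8e^2}\eta\right)\right].\tag{26}$$
Let $\gamma_p$ and $\gamma_e$ be the gravity at the pole, where $D=a$, and at the equator, where $D=b$. Evaluating at $x=1$ and $x=0$ gives:

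**Theorem 4.** *On the exact reference ellipsoid of Theorem 1, for any eccentricity and with errors $O(c^{-4})$,*
$$\gamma=\frac{a\gamma_p\cos^2\theta+b\gamma_e\sin^2\theta-\frac{35}8j_4\sin^2\theta\cos^2\theta}{\sqrt{a^2\cos^2\theta+b^2\sin^2\theta}}\qquad\text{(Somigliana)},\tag{27}$$
$$\frac{2\gamma_e}a+\frac{\gamma_p}b=\frac{3j_0+\frac74j_4}{ab}\qquad\text{(Pizzetti)},\tag{28}$$
$$\frac{\gamma_p}b-\frac{\gamma_e}a=\frac{\frac32j_2+\frac58j_4}{ab}\qquad\text{(Clairaut)}.\tag{29}$$

Every quantity in (27)–(29) is defined by measurement, and no Maclaurin relation constrains the parameters. The angular momentum appears as a fifth independent parameter. It is absent from the corresponding theorems of [1] because the homogeneous interior fixes its value.

## VIII. Practical applications

The Earth has $b/a=0.99665$, $U/c^2=6.97\times10^{-10}$ and $\beta=2.4\times10^{-12}$. Equation (22) gives $(\omega-\Omega)/\omega\simeq4.6\times10^{-10}$, so $|\omega-\Omega|a/c\simeq7\times10^{-16}$. These values satisfy (15). An exact reference ellipsoid with the Earth's actual flattening therefore exists.

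Let $\gamma_N=J_N/D$. This is the classical Somigliana gravity with $GM$ replaced by $GM/N$ and $\omega$ replaced by $\Omega$. If we neglect relative corrections of order $e^2$ and $q=h/\mu$ within the PN terms, (24)–(26) reduce to
$$\gamma=\gamma_N+\frac{2GM\Omega^2}{c^2}\left(1-\frac{3S}{M\Omega a^2}\right)\sin^2\theta .\tag{30}$$

The Schwarzschild metric provides an independent check with $S=0$. Consider its corotating level surface with polar areal radius $r_p$. To first order in $\Omega^2$ and $c^{-2}$, this surface has
$$a=r_p\left(1+\tfrac12q\right),\quad b=r_p\left(1-\tfrac12\beta\right),\quad\gamma_p=\frac{GM}{Nr_p^2},\quad\gamma_e=\gamma_p\left(1-2q+\tfrac52\beta\right).$$
Hence $a\gamma_p=\mu+h$ and $b\gamma_e=\mu-\frac32h+2\beta\mu$, in agreement with (30).

For the Earth the factor $1/N$ adds $0.68\ \mu$Gal. The prefactor of the last term in (30) is $4.7$ nGal, and its bracket nearly vanishes because $S/M\Omega a^2\simeq0.331$. The classical formula therefore absorbs almost the entire first PN correction, provided $a$ and $b$ are intrinsic lengths and the two replacements above are made.

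Three questions remain open: uniqueness in strong fields, existence for relativistically fast rotation, and an explicit value of the radius of convergence in Theorem 1. For the Earth's parameters, Theorem 3 establishes existence only.

## Appendix A: Spheroidal harmonics

Put $E=ae$, $\rho=\sqrt{\xi^2+E^2}\,\sin\theta$ and $z=\xi x$. The ellipsoid is $\xi=b$, and on it $\partial_{\mathbf n}=a\partial_\xi$. Let $q_n(\xi)=Q_n(i\xi/E)$, where $Q_n$ is the Legendre function of the second kind.

The decaying harmonics of $\Delta_3$ are $q_nP_n$. Those of $\Delta_5$ are $(dq_n/d\xi)(dP_n/dx)$, because $\Delta_5w=0$ exactly when $\rho we^{i\varphi}$ is harmonic in $\mathbb R^3$. On the ellipsoid, $-\partial_{\mathbf n}$ multiplies these two families by $\lambda_n$ and $\Lambda_n$ respectively. Legendre's equation and recurrence relations give
$$\lambda_0=\frac e{\arcsin e},\qquad(\lambda_n+n\eta)(\lambda_{n-1}-n\eta)=n^2e^2,$$
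$$\Lambda_n=\frac{n(n+1)}{\lambda_n}+2\eta,\qquad e^2\dot\lambda_n=\lambda_n^2-\eta\lambda_n-n(n+1).$$
As $e\to0$, we have $\lambda_n\to n+1$, $\Lambda_n\to n+2$ and $\dot\lambda_n\to(n+1)/(2n+3)$.

## Appendix B: Proof of the gradient bound (16)

For $Z\in\mathcal K$, integration gives $|Z'+\sin\theta|\le0.016$ and $|Z-\cos\theta|\le0.013$. The surface therefore lies between the spheres $r=0.987$ and $r=1.013$. Its meridian section is convex, with curvature at most $1.026/0.984^3<1/0.9$.

By Blaschke's rolling theorem, every boundary point is touched by an interior ball of radius $0.9$. The center of this ball is within $0.113$ of the origin. At exterior points, the distance $d$ from the center thus obeys $0.885r\le d\le1.115r$.

Suppose $|f|\le r^{-n-1}$. The function
$$\frac{1.115^{\,n+1}}{n-1}\,d^{1-n}\left(\frac d{0.9}-1\right)$$
is nonnegative outside the body, and its Laplacian is at most $-r^{-n-1}$. It therefore bounds $|u|$.

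At a point at distance $\ell$ from the surface, choose the ball at the nearest boundary point, so that $d=0.9+\ell$. This gives $|u|\le1.1\,\ell\,r^{1-n}$ for $n=3,5$.

Now apply the interior estimate $|\nabla u|\le(n/R)\sup|u|+R\sup|f|$ on the ball of radius $R=\ell/4\le r/4$ about that point:
$$|\nabla u|\le5.5\,n\left(\tfrac43\right)^{n-1}r^{1-n}+\tfrac14\left(\tfrac43\right)^{n+1}r^{-n}\le100\,r^{1-n}.$$
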